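\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Zint}{\mathbb{Z}}
\newcommand{\Rea}{\mathbb{R}}
\newcommand{\Cplx}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bl}{\mathbf{l}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}

\newtheorem{prop}{\bf Proposition}[section]
\newtheorem{thm}[prop]{\bf Theorem}

\newenvironment{rmk}{\medskip\noindent{\bf Remark}\hskip 5pt}{\hfill{$\Box$}\medskip}

\begin{document}

\title[Commuting operators of Inozemtsev models]
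{Darboux transformations and the ring of commuting operators of Inozemtsev models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ring of all differential operators with elliptic coefficients which commute with the Hamiltonian of the $BC_N$ Inozemtsev model is investigated for every $N$, every period and all complex values of the five coupling constants, and its principal symbols are completely determined. They form a ring of quasi-invariants. The multiplicity of the short roots is in general not one of the coupling constants: it is the number $g$ such that the quasi-exactly solvable spaces of the $BC_1$ model have total dimension $2g+1$.

Darboux transformations for $N$ particles are constructed and used in the proof. For integer coupling constants the spectral variety is shown to be Gorenstein, and to be normal if the one-particle spectral curves are smooth. The results also cover the elliptic Calogero-Moser models of all reduced root systems.
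\end{abstract}

\maketitle

\section{Introduction}

The $BC_N$ Inozemtsev model \cite{Ino} describes $N$ quantum particles in an elliptic potential. It has one coupling constant $l$ for the interaction and four coupling constants $l_0,l_1,l_2,l_3$ for the external field. Oshima \cite{O} wrote down $N$ algebraically independent operators which commute with each other and with the Hamiltonian $H$. They need not generate all conserved quantities. Our subject is the ring $\cZ$ of \emph{all} differential operators with elliptic coefficients which commute with $H$.

For $N=1$ and integer coupling constants, this ring is described by finite-gap theory \cite{TV,GW}. It is generated by $H$ and one operator of order $2g+1$, and it is the coordinate ring of a hyperelliptic curve of arithmetic genus $g$. In \cite{Tak}, Takemura proved that Oshima's operators preserve the finite-dimensional spaces of quasi-exact solvability found in \cite{FGGRZ}. He pointed out that for $N=1$ the total dimension of these spaces determines $g$, and suggested that such dimensions should also matter for $N\geq 2$. Later he factorized the operator of order $2g+1$ into four Darboux transformations \cite{Tak5}. In \cite{TakS} he discussed the problem of extending finite-gap integration and Darboux transformations to $N\geq 2$.

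For several particles, Chalykh and Veselov \cite{CV} conjectured that elliptic Calogero-Moser models with integer coupling constants are algebraically integrable. This was proved for type $A$ by Braverman, Etingof and Gaitsgory \cite{BEG}. It was proved for all root systems and for the Inozemtsev model by Chalykh, Etingof and Oblomkov \cite{CEO}, who also studied the spectral variety. Algebraic integrability says that the additional operators separate the joint eigenfunctions at a generic eigenvalue. It does not say which operators exist or what their orders are. Explicit relations were computed for $A_2$ and $B_2$ with small coupling constants \cite{KP}, but we know of no published description of $\cZ$ in general. For the rational models the answer is known. The ring of conserved quantities is the ring of quasi-invariants \cite{CV,VSC}, and it is Gorenstein by the work of Feigin and Veselov \cite{FV} and of Etingof and Ginzburg \cite{EG}.

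In this paper we find the principal symbols of all elements of $\cZ$, for all values of the parameters (theorem \ref{thm:main}). A homogeneous polynomial $q(\xi_1,\dots,\xi_N)$ is the symbol of an operator which commutes with $H$ if and only if, for every root $\alpha$ of $B_N$,
\[
q(\xi)-q(s_\alpha\xi)\ \mbox{ is divisible by }\ (\alpha,\xi)^{2g_\alpha+1}.
\]
Here $g_\alpha=l$ for the long roots, and $g_\alpha$ is the genus $g$ of the $BC_1$ model for the short roots. If the relevant coupling constants are not all integers, then $g_\alpha=\infty$, and the condition means invariance. The number $g$ can exceed every $l_i$, so the answer is in general not that of any rational limit of the model. It is dictated by the invariant spaces of quasi-exact solvability.

We also construct differential operators which intertwine $N$-particle Hamiltonians with different $l_0,\dots,l_3$ (theorem \ref{thm:darboux}). A product of four of them is an explicit conserved quantity of order $N(2g+1)$, for every complex $l$. For integer coupling constants we deduce that the spectral variety $\Spec\cZ$ is a flat Gorenstein covering of $\Cplx^N$, and we give a criterion for its normality (theorem \ref{thm:spec}).

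Two ideas in the proof come from earlier work. The use of the trivial local monodromy is that of \cite{CEO}. The pairing of operators with quasi-invariant functions by evaluation at the origin is modelled on the bilinear form of \cite{FV,EG}. The new analytic step is to show that Bloch eigenfunctions do not vanish at the origin when the eigenvalue is large and has a suitable direction. This holds only for certain $l_0,\dots,l_3$, and the Darboux transformations reduce the other cases to these.

The sections are arranged as follows. In section \ref{sec:model} we fix the notation and state the main theorem. Darboux transformations are constructed in section \ref{sec:darboux}. In section \ref{sec:symbols} we show that the symbols are quasi-invariant. Bloch eigenfunctions are studied in section \ref{sec:bloch}, and the commuting operators are constructed in section \ref{sec:constr}. Section \ref{sec:spec} treats the spectral variety. The results on the rational models that we use are listed in the appendix.

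\section{$BC_N$ Inozemtsev model and its commuting operators} \label{sec:model}

\subsection{The Hamiltonian} $ $

Let $\wp$ be the Weierstrass function of the lattice $\Lambda=\Zint+\tau\Zint$, where $\mathrm{Im}\,\tau>0$. Put $\omega_0=0$, $\omega_1=\frac12$, $\omega_2=-\frac{\tau+1}{2}$, $\omega_3=\frac{\tau}{2}$ and $e_i=\wp(\omega_i)$ for $i=1,2,3$. For $\bl=(l_0,l_1,l_2,l_3)\in\Cplx^4$ set
\[
u_{\bl}(z)=\sum_{i=0}^3l_i(l_i+1)\wp(z+\omega_i),\qquad h_{\bl}=-\frac{d^2}{dz^2}+u_{\bl}(z).
\]
The Inozemtsev Hamiltonian is
\begin{equation}
H=-\Delta+2l(l+1)\sum_{j<k}\bigl(\wp(x_j-x_k)+\wp(x_j+x_k)\bigr)+\sum_{j=1}^Nu_{\bl}(x_j), \label{InoHam}
\end{equation}
where $\Delta$ is the Laplacian on $V=\Cplx^N$.

Root system notation costs nothing and gives a wider result. Let $R$ be a reduced irreducible root system which spans $\Rea^N$, let $W$ be its Weyl group, and let $(\ ,\ )$ be the standard bilinear form on $V$. We write $s_\alpha$ for the reflection in the root hyperplane $\alpha^\perp$, and $\partial_k$ for the derivative along $k\in V$. We consider
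\begin{equation}
H=-\Delta+\sum_{\alpha\in R_+}(\alpha,\alpha)\,u_{\bl(\alpha)}((\alpha,x)) \label{Ham}
\end{equation}
in two cases.
\begin{itemize}
\item[(I)] $R=B_N$, with $\bl(\alpha)=\bl$ for the short roots and $\bl(\alpha)=(l,0,0,0)$ for the long roots. This is (\ref{InoHam}).
\item[(II)] $R$ is arbitrary and $\bl(\alpha)=(m_\alpha,0,0,0)$, where $m_\alpha$ is $W$-invariant.
\end{itemize}
In both cases $m_\alpha$ denotes the first entry of $\bl(\alpha)$. Since $l(l+1)$ is unchanged by $l\mapsto -1-l$, an integer coupling constant is always taken to be non-negative. We call the model \emph{integral} if all its coupling constants are integers.

Let $\Gamma_0=\{x\mid(\alpha,x)\in\Zint\mbox{ for all }\alpha\in R\}$ and $\Gamma=\Gamma_0+\tau\Gamma_0$. Then $(\alpha,\Gamma)=\Lambda$ for each root, and $\Gamma=\Lambda^N$ in case (I). The \emph{mirrors} are the hyperplanes $(\alpha,x)\in\Lambda$, with multiplicity $m_\alpha$, and in case (I) also the hyperplanes $x_j\in\omega_i+\Lambda$, with multiplicity $l_i$. The operator $H$ is invariant under $\Gamma$, under $W$, and under the reflection in each mirror.

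Let $\cO$ be the ring of $\Gamma$-periodic meromorphic functions which are holomorphic off the mirrors. Let $\cD$ be the ring of differential operators with coefficients in $\cO$, and set
\[
\cZ=\{D\in\cD\mid [H,D]=0\}.
\]
The principal symbol $\sigma(D)$ is obtained by replacing $\partial/\partial x_j$ with $\xi_j$. Let $p_1=(\xi,\xi),p_2,\dots,p_N$ be homogeneous generators of $\Cplx[V]^W$, of degrees $d_1,\dots,d_N$. We use the following known facts.

\begin{prop} \label{prop:known}
(i) $($\cite{O} for (I), \cite{Ch} for (II)$)$ The ring $\cZ$ contains mutually commuting $W$-invariant operators $P_1=-H,P_2,\dots,P_N$ with $\sigma(P_j)=p_j$.\\
(ii) $($\cite[\S 3]{CEO}$)$ If $s(x,\xi)$ is meromorphic in $x$ and polynomial in $\xi$, and $\partial_\xi s=\sum_j\xi_j\,\partial s/\partial x_j$ is holomorphic, then $s$ is holomorphic. An operator with meromorphic coefficients which commutes with $-\Delta+U(x)$ is regular wherever $U$ is.\\
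(iii) $($\cite[\S 3]{CEO}$)$ Let the model be integral and let $E\in\Cplx^N$. The local solutions of $P_j\psi=E_j\psi$ $(j=1,\dots,N)$ off the mirrors form a space of dimension $|W|$, and they all extend to meromorphic functions on $V$.
\end{prop}

By (ii), nothing is gained by allowing poles off the mirrors in the definition of $\cZ$. If $D$ commutes with $-\Delta+U$, then $\partial_\xi\sigma(D)=0$, so $\sigma(D)$ is holomorphic in $x$. If moreover $D$ is periodic, then $\sigma(D)$ does not depend on $x$. Hence the symbols of the elements of $\cZ$ span a graded subring $\gr\cZ\subset\Cplx[V]$. Induction on the order shows that $\cA=\Cplx[P_1,\dots,P_N]$ is the ring of $W$-invariant elements of $\cZ$. We regard elements of $\cA$ also as polynomials in $E$.

\subsection{Invariant spaces and the main theorem} $ $

An \emph{exponent vector} for $\bl$ is a vector $b=(b_0,b_1,b_2,b_3)$ with $b_i\in\{-\frac{l_i}{2},\frac{l_i+1}{2}\}$. Put
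\[
n(b)=1-b_0-b_1-b_2-b_3 .
\]
If $n(b)$ is a positive integer, then $h_{\bl}$ preserves the $n(b)$-dimensional space
\[
\cW(b)=\Bigl\{f(\wp(z))\prod_{i=1}^3(\wp(z)-e_i)^{b_i}\ \Big|\ f\mbox{ is a polynomial of degree}<n(b)\Bigr\}.
\]
These are the invariant spaces of \cite{Tak} for $N=1$. For $\bl\in\Zint_{\geq0}^4$ we define $g(\bl)$ by
\begin{equation}
2g(\bl)+1=\sum_{b:\ n(b)\in\Zint_{>0}}\dim\cW(b). \label{def:g}
\end{equation}
The sum is evaluated in \cite[\S 3.4]{Tak}. With $\tilde l=l_0+l_1+l_2+l_3$,
\[
g(\bl)=\begin{cases}\max\bigl(\max_il_i,\ \frac{\tilde l}{2}-\min_il_i\bigr),&\tilde l\mbox{ even},\\[2pt]
\max\bigl(\max_il_i,\ \frac{\tilde l+1}{2}\bigr),&\tilde l\mbox{ odd}.\end{cases}
\]
For example, $g(m,0,0,0)=m$ and $g(1,1,1,0)=2$. For $\bl\notin\Zint^4$ we put $g(\bl)=\infty$.

Set $g_\alpha=g(\bl(\alpha))$, and define the ring of quasi-invariants
\[
Q_g=\{q\in\Cplx[V]\mid q-s_\alpha q\mbox{ is divisible by }(\alpha,\xi)^{2g_\alpha+1}\mbox{ for all }\alpha\in R\}.
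\]
For $g_\alpha=\infty$ the condition means $q=s_\alpha q$.

\begin{thm} \label{thm:main}
In cases (I) and (II), for every $\tau$ and all complex coupling constants, the ring $\cZ$ is commutative and
\[
\gr\cZ=Q_g .
\]
\end{thm}

For the Inozemtsev model with $N\geq2$, the theorem gives four regimes.
\begin{itemize}
\item If $l\notin\Zint$ and $\bl\notin\Zint^4$, then $\cZ=\cA$.
\item If $l\notin\Zint$ and $\bl\in\Zint^4$, then $\cZ=\cA\oplus\cA Y$, where $Y$ is the explicit operator of proposition \ref{prop:chain} (iii).
\item If $l\in\Zint$ and $\bl\notin\Zint^4$, then the symbols are the polynomials $q(\xi_1^2,\dots,\xi_N^2)$, where $q$ is a quasi-invariant of multiplicity $l$ for the symmetric group. Thus $\cZ$ is a free $\cA$-module of rank $N!$.
\item If $l\in\Zint$ and $\bl\in\Zint^4$, then $\cZ$ is a free $\cA$-module of rank $2^NN!$.
\end{itemize}

The proof starts from a special class of coupling constants. We call $\bl\in\Zint_{\geq0}^4$ \emph{dominant} if there is no exponent vector with $b_0=\frac{l_0+1}{2}$ and $n(b)\in\Zint_{>0}$. An integral model is \emph{dominant} if every $\bl(\alpha)$ is. Since $(m,0,0,0)$ is dominant, all integral models of case (II) are dominant.

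\section{Darboux transformations} \label{sec:darboux}

In this section $H$ is the Hamiltonian (\ref{InoHam}), with complex coupling constants. Choose $a\in\{-l,l+1\}$ and an exponent vector $b$. Put $z_j=\wp(x_j)$, $\partial_j=\partial/\partial z_j$ and
\[
\Phi_b=\prod_{j<k}(z_j-z_k)^a\prod_{j=1}^N\prod_{i=1}^3(z_j-e_i)^{b_i}.
\]
Let $s_{jk}$ interchange $z_j$ and $z_k$. The Dunkl operators \cite{Du}
\[
\nabla_j=\partial_j+a\sum_{k\neq j}\frac{1-s_{jk}}{z_j-z_k}
\]
commute with each other. On symmetric functions, $\Omega=\nabla_1\cdots\nabla_N$ acts as a symmetric differential operator with leading term $\partial_1\cdots\partial_N$.

\begin{thm} \label{thm:darboux}
Assume that $n=n(b)$ is a positive integer. Put $b'_i=b_i+\frac n2$, and let $H'$ be the Hamiltonian with the coupling constants $l$ and $l_i'=2b_i'-1$. Regard $\Omega$ as a differential operator, and set
\[
S_b=\prod_{j=1}^N\wp'(x_j)^n\cdot\Phi_b\circ\Omega^n\circ\Phi_b^{-1}.
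\]
Then $S_b$ lies in $\cD$, has the symbol $(\xi_1\cdots\xi_N)^n$, is invariant under $W$ up to sign, and satisfies
\[
S_bH=H'S_b .
\]
\end{thm}

\begin{proof}
The first three assertions follow from $\partial_j=\wp'(x_j)^{-1}\partial/\partial x_j$. Since $S_b$ is a constant multiple of $\Phi_{b'}\Omega^n\Phi_b^{-1}$, we can prove the last one in the variables $z_j$. Put $\mu=(N-1)a$ and
\begin{gather*}
\prod_{i=1}^3(z-e_i)=z^3+r_1z+r_0,\qquad
\sum_{i=1}^3\Bigl(2b_i+\frac12\Bigr)\prod_{i'\neq i}(z-e_{i'})=c_2z^2+c_1z+c_0,\\
A=\mu+b_0+b_1+b_2+b_3,\qquad B=\mu-b_0+b_1+b_2+b_3+\tfrac12,\\
\Delta_r=\sum_jz_j^r\Bigl(\partial_j^2+\sum_{k\neq j}\frac{2a}{z_j-z_k}\partial_j\Bigr).
\end{gather*}
By \cite[\S 2]{Tak} we have $\Phi_b^{-1}H\Phi_b=-4\cL_b+C_b$, where
\begin{align*}
\cL_b&=\Delta_3+r_1\Delta_1+r_0\Delta_0+\sum_j(c_2z_j^2+c_1z_j+c_0)\partial_j+AB\sum_jz_j,\\
C_b&=4N\bigl((b_1+b_2)^2e_3+(b_1+b_3)^2e_2+(b_2+b_3)^2e_1\bigr)-4N\mu\sum_{i=1}^3b_ie_i .
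\end{align*}
Note that $A=\mu+1-n$, $c_2=A+B+1-2\mu$ and $c_1=2\sum_{i=1}^3 b_ie_i$.

Put $X_j=z_j\nabla_j$ and $X_j^*=\nabla_jz_j$. Suppose that functions $f_1,\dots,f_N$ satisfy $s_{jk}f_j=f_k$. Then
\[
\sum_jX_jf_j=\sum_jz_j\partial_jf_j+\sum_{j\neq k}\frac{2az_j}{z_j-z_k}f_j-\mu\sum_jf_j .
\]
For a symmetric function $f$ we have $\nabla_jf=\partial_jf$ and $z_j(X_j^*-n)f=z_j^2\partial_jf+Az_jf$. Take each of these as $f_j$, and put $\beta=B-1-\mu$. We obtain, on symmetric functions,
\begin{align*}
&\sum_jX_j\nabla_j=\Delta_1-\mu\sum_j\partial_j,\\
&\sum_j(X_j+\beta)z_j(X_j^*-n)=\Delta_3+c_2\sum_jz_j^2\partial_j+AB\sum_jz_j .
\end{align*}
Also $\sum_j\nabla_j^2=\Delta_0$ on symmetric functions. Hence
\begin{equation}
\cL_b=\sum_j\Bigl((X_j+\beta)z_j(X_j^*-n)+r_1(X_j+\mu)\nabla_j+r_0\nabla_j^2+c_1X_j+c_0\nabla_j\Bigr). \label{LDunkl}
\end{equation}
This computation does not use the positivity of $n$. The formula for $\cL_{b'}$ is therefore obtained by replacing $(n,\beta,c_1,c_0)$ with $(-n,\beta+n,c_1,c_0+nr_1)$.

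The relations $[\nabla_j,z_j]=1+a\sum_{k\neq j}s_{jk}$ and $[\nabla_k,z_j]=-as_{jk}$ $(k\neq j)$ give, for every polynomial $p$,
\[
[p(\nabla),z_j]=\frac{\partial p}{\partial\xi_j}(\nabla)+a\sum_{k\neq j}\frac{p-s_{jk}p}{\xi_j-\xi_k}(\nabla)\,s_{jk}.
\]
The last sum vanishes if $p$ is symmetric. Thus $\Omega^nz_j=z_j\Omega^n+n\Omega_j$, where $\Omega_j=\Omega^{n-1}\prod_{k\neq j}\nabla_k$. It follows that
\[
\Omega^nX_j=(X_j+n)\Omega^n,\qquad\Omega^nX^*_j=(X^*_j+n)\Omega^n,
\]
and
\[
\Omega^nz_j(X_j^*-n)=z_jX_j^*\Omega^n+n(\Omega^nz_j-n\Omega_j)=z_j(X_j^*+n)\Omega^n .
\]
Applying these relations to (\ref{LDunkl}), we get $\Omega^n\cL_b=(\cL_{b'}+nNc_1)\Omega^n$ on symmetric functions. It is then an identity of differential operators. Finally, $e_1+e_2+e_3=0$ gives $C_{b'}=C_b-4nNc_1$, and the theorem follows.
\end{proof}

\begin{rmk}
For $N=1$ this is the generalized Darboux transformation of \cite{Tak5}. The condition $n(b)\in\Zint_{>0}$ involves neither $N$ nor $l$. It is the condition of quasi-exact solvability for one particle. Difference operators with a similar role, for the relativistic model, occur in the work of Rains \cite{Ra}.
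\end{rmk}

\begin{prop} \label{prop:chain}
Let $\bl\in\Zint_{\geq0}^4$ and $l\in\Cplx$.\\
(i) If $\bl$ is dominant, then $g(\bl)=l_0$.\\
(ii) There are a dominant $\bl'$ with $g(\bl')=g(\bl)$, and a product $S$ of operators of theorem \ref{thm:darboux} (possibly empty), such that $SH=H'S$. Here $H'$ has the coupling constants $l$ and $\bl'$.\\
(iii) A product $Y$ of at most four such operators commutes with $H$ and has the symbol $(\xi_1\cdots\xi_N)^{2g(\bl)+1}$.
\end{prop}

\begin{proof}
Put $v_i=2b_i-\frac12=\pm(l_i+\frac12)$, so that $n(b)=-\frac12\sum_iv_i$. Changing one sign changes $n(b)$ by half an odd integer. Fix $v$ with $v_0>0$ and $n(b)\in\Zint$. The exponent vectors with integer $n$ then correspond to $(\rho_iv_i)_i$, where $\pm\rho$ is one of the orthogonal vectors
\[
\rho^1=(1,1,1,1),\ \ \rho^2=(1,1,-1,-1),\ \ \rho^3=(1,-1,1,-1),\ \ \rho^4=(1,-1,-1,1).
\]
Hence $2g(\bl)+1=n_1+\dots+n_4$, where $n_k=\frac12|(\rho^k,v)|$. If $n_k\neq0$, theorem \ref{thm:darboux} gives an operator with the symbol $(\xi_1\cdots\xi_N)^{n_k}$, and the new coupling constants correspond to the reflection of $v$ along $\rho^k$. This reflection preserves $n_1,\dots,n_4$ and $\sum_iv_i^2$.

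If $\bl$ is dominant, then $(\rho^k,v)\geq0$ for all $k$, so $\sum_kn_k=2v_0=2l_0+1$. This proves (i). If $\bl$ is not dominant, then $(\rho^k,v)<0$ for some $k$, and the reflection increases $v_0$ by $n_k$. Since $\sum_i v_i^2$ is fixed, this can be repeated only finitely often, which proves (ii). The product of the four reflections sends $v$ to $-v$, which gives the same Hamiltonian. This proves (iii).
\end{proof}

\section{Symbols of commuting operators} \label{sec:symbols}

\subsection{General properties} $ $

\begin{prop} \label{prop:comm}
Let $U$ be a $\Gamma$-periodic meromorphic function, and let $\cZ_U$ be the ring of operators with $\Gamma$-periodic meromorphic coefficients which commute with $-\Delta+U$. If $\cZ_U$ contains $N$ commuting operators with algebraically independent symbols, then it is commutative. In particular $\cZ$ is commutative.
\end{prop}

\begin{proof}
As before, $\gr\cZ_U\subset\Cplx[V]$. Suppose that $\cZ_U$ is not commutative. Let $d$ be the minimum of $\ord D+\ord D'-\ord[D,D']$ over all non-commuting pairs. The part of order $\ord D+\ord D'-d$ of $[D,D']$ depends only on $\sigma(D)$ and $\sigma(D')$. It defines a nonzero bracket on $\gr\cZ_U$ which is a derivation in each argument. The bracket of any two of the $N$ given symbols is zero, and every polynomial is algebraic over the field they generate. Hence the bracket vanishes identically, a contradiction.
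\end{proof}

Near a point $x_0$, we expand an operator in components which are homogeneous under dilations with centre $x_0$. Derivatives have degree $-1$.

\begin{prop} \label{prop:low}
Let $D\in\cZ$ have order $n$. Its lowest component at any point has degree $-n$. This component is the only homogeneous operator of degree $-n$ which has the symbol $\sigma(D)$ and commutes with the lowest component of $H$. In particular, the coefficients of $D$ have poles of order at most $n$.
\end{prop}

\begin{proof}
Consider a nonzero homogeneous operator of order $r$ which commutes with the lowest component of $H$. Its symbol is holomorphic in $x$ by proposition \ref{prop:known} (ii), so its degree is at least $-r$. This applies to the lowest component of $D$. Since $D$ contains the term $\sigma(D)(\partial)$ of degree $-n$, that component has degree $-n$ and order $n$. The same observation, applied to a difference, gives the uniqueness. The last assertion follows by taking $x_0$ generic on a mirror.
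\end{proof}

Take a mirror with integer multiplicity $m$. Near a point which lies on no other mirror, let $z$ be the normal coordinate and $y$ the tangential coordinates. We call a meromorphic germ $f=\sum_jf_j(y)z^j$ \emph{admissible} if
\[
f_j=0\quad\mbox{unless}\quad j\in\{-m,-m+2,\dots\}\cup\{m+1,m+3,\dots\}.
\]
The next argument is standard (cf. \cite{CFV} and \cite[\S 3.2]{Tak}).

\begin{prop} \label{prop:adm}
Meromorphic eigenfunctions of $H$ are admissible, and every $D\in\cZ$ preserves admissible germs.
\end{prop}

\begin{proof}
The operator $H$ is even in $z$, and
\[
H(f_j(y)z^j)=-(j+m)(j-m-1)f_j(y)z^{j-2}+O(z^j).
\]
Hence $H$ preserves admissible germs. If $f$ is not admissible, consider the lowest term of its even part or of its odd part. For one of them the factor $(j+m)(j-m-1)$ never vanishes as $j$ decreases in steps of $2$. Thus $f$ is admissible if and only if the pole orders of $f,Hf,H^2f,\dots$ are bounded. Both assertions follow.
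\end{proof}

\subsection{The case $N=1$} $ $

A \emph{Bloch function} is a nonzero meromorphic function which is multiplied by a constant under each period. We call an ordinary differential operator \emph{odd} if it changes sign under $z\mapsto-z$. The following facts belong to the one-particle theory \cite{GW,Tak5}. We prove them in the form that we need.

\begin{prop} \label{prop:one}
(i) If a nonzero odd operator $Y$ with elliptic coefficients commutes with $h_{\bl}$, then $\bl\in\Zint^4$ and $\ord Y\geq2g(\bl)+1$.\\
(ii) If $\bl$ is dominant, then every Bloch eigenfunction of $h_{\bl}$ has order exactly $-l_0$ at $z=0$.
\end{prop}

\begin{proof}
(i) The order $n$ of $Y$ is odd. In a local coordinate at $\omega_i$, the lowest component of $Y$ sends $z^s$ to $y(s)z^{s-n}$, where $y$ is a nonzero polynomial. By proposition \ref{prop:low},
\[
y(s)(s-n+l_i)(s-n-l_i-1)=y(s-2)(s+l_i)(s-l_i-1).
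\]
Count the roots of both sides in $-l_i+2\Zint$. Since $n-l_i$ is not in this set, $n+l_i+1$ must be. Hence $l_i\in\Zint$.

For an exponent vector $b$, consider the meromorphic functions which are holomorphic off $\frac12\Lambda$ and have parity $(-1)^{2b_i}$ and order at least $2b_i$ at each point of $\omega_i+\Lambda$. Dividing such a function by $\prod_{i=1}^3(\wp-e_i)^{b_i}$ gives a polynomial in $\wp$ of degree at most $n(b)-1$. So these functions form the space $\cW(b)$ if $n(b)\in\Zint_{>0}$, and the zero space if $n(b)\leq0$.

The operator $Y$ preserves admissibility and reverses all parities. Thus it maps $\cW(b)$ to the space attached to the exponent vector $(\frac12-b_i)_i$. For this vector $n$ equals $-n(b)<0$, so $Y\cW(b)=0$. The spaces $\cW(b)$ have different parities, so their sum is direct. By (\ref{def:g}), the kernel of $Y$ has dimension at least $2g(\bl)+1$.

(ii) Otherwise the eigenfunction $f$ has order $l_0+1$. Such a solution is unique up to a factor, so $f(-z)=\pm f(z)$. Its multipliers are then $\pm1$, and $f$ has a definite parity at each $\omega_i$. Its orders at these points are $2b_i$ for an exponent vector with $b_0=\frac{l_0+1}2$. As above, $f/\prod_{i=1}^3(\wp-e_i)^{b_i}$ is a polynomial in $\wp$, of degree exactly $n(b)-1$. This contradicts dominance.
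\end{proof}

\subsection{Reduction to one particle} $ $

Let $N\geq2$ and $\alpha\in R_+$. Choose $k\in\Gamma_0\cap\alpha^\perp$ which lies on no other root hyperplane. Such vectors are Zariski dense in $\alpha^\perp$. For $0\neq D\in\cZ$ write
\[
e^{-t(k,x)}De^{t(k,x)}=D_Jt^J+D_{J-1}t^{J-1}+\cdots,\qquad D_J\neq0,
\]
and put $\lead(D)=D_J$. Clearly $\lead(DD')=\lead(D)\lead(D')$. Let $z=(\alpha,x)$, and let $y$ denote orthonormal coordinates on $\alpha^\perp$.

\begin{prop} \label{prop:lead}
The order of $\lead(D)$ is at most the order of vanishing of $\sigma(D)$ at $k$. Moreover $\lead(D)=\sum_\beta Y_\beta\,\partial_y^\beta$, where the $Y_\beta$ are operators in $z$ with elliptic coefficients which commute with $h_{\bl(\alpha)}$.
\end{prop}

\begin{proof}
Let $n=\ord D$, and let $r$ be the order of vanishing. Then $\sigma(D)(\xi+tk)$ has degree $n-r$ in $t$. Hence $J\geq n-r$ and $\ord D_J\leq n-J\leq r$.

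We have $e^{-t(k,x)}He^{t(k,x)}=H-2t\partial_k-t^2(k,k)$. Therefore
\[
[\partial_k,D_J]=0,\qquad[H,D_J]=2[\partial_k,D_{J-1}].
\]
Average the second equation over the translations $x\mapsto x+sk$, $0\leq s\leq1$. We do this on an open set of $x$ for which these segments avoid the mirrors. The right-hand side becomes zero because $k$ is a period, and $D_J$ is unchanged. For a positive root $\beta\neq\alpha$, the number $(\beta,k)$ is a nonzero integer, so the average of $u_{\bl(\beta)}((\beta,x))$ is locally constant. Thus $D_J$ commutes with
\[
H_\alpha=(\alpha,\alpha)h_{\bl(\alpha)}-\Delta_y .
\]
So do $h_{\bl(\alpha)}$ and the derivatives in $y$. By proposition \ref{prop:comm}, $D_J$ commutes with all of them, which gives the stated form.
\end{proof}

\begin{prop} \label{prop:upper}
For all coupling constants, $\gr\cZ\subset Q_g$.
\end{prop}

\begin{proof}
Let $q=\sigma(D)$, and suppose that $q\neq s_\alpha q$. Then $D'=D-s_\alpha Ds_\alpha\in\cZ$ has the symbol $q-s_\alpha q=(\alpha,\xi)^rq_1$, where $q_1$ does not vanish identically on $\alpha^\perp$. If $N=1$, we apply proposition \ref{prop:one} (i) to $D'$. If $N\geq2$, choose $k$ with $q_1(k)\neq0$. Since $s_\alpha k=k$, the operators $Y_\beta$ in $\lead(D')$ are odd, and they have order at most $r$. In both cases we obtain $g_\alpha<\infty$ and $r\geq2g_\alpha+1$.
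\end{proof}

\section{Bloch eigenfunctions} \label{sec:bloch}

In this section the model is integral.

\subsection{The spaces of eigenfunctions} \label{sec:spaces} $ $

Let $\eta_1,\dots,\eta_{|W|}$ be a homogeneous basis of $\Cplx[V]$ over $\Cplx[V]^W$. By induction on the order, every $D\in\cD$ has a unique expression
\begin{equation}
D=\sum_{i,\beta}c_{i,\beta}(x)\,\eta_i(\partial)\,P^\beta,\qquad c_{i,\beta}\in\cO, \label{normal}
\end{equation}
where $P^\beta=P_1^{\beta_1}\cdots P_N^{\beta_N}$. Let $D_E$ be the result of replacing $P$ by $E$.

Let $\cV_E$ be the solution space in proposition \ref{prop:known} (iii). At any point off the mirrors, the values $\eta_i(\partial)\psi$ identify $\cV_E$ with $\Cplx^{|W|}$. Hence $D$ annihilates $\cV_E$ if and only if $D_E=0$. The spaces $\cV_E$ form a holomorphic vector bundle over $\Cplx^N$. The ring $\cZ$ and the translations $T_\gamma$ $(\gamma\in\Gamma)$ act on this bundle, and all these actions commute.

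Put $\delta(x)=\prod_{\alpha\in R_+}(\alpha,x)^{m_\alpha}$. Let $\cQ$ be the space of holomorphic germs $f$ at the origin such that $f-s_\alpha f$ is divisible by $(\alpha,x)^{2m_\alpha+1}$ for all $\alpha$. Since $s_\alpha\delta=(-1)^{m_\alpha}\delta$, this means that $f/\delta$ is admissible along every mirror through the origin. By proposition \ref{prop:adm}, we have $\delta\cV_E\subset\cQ$, and $\widetilde D=\delta D\delta^{-1}$ preserves $\cQ$ for $D\in\cZ$. We set
\[
\ev(\psi)=(\delta\psi)(0)\qquad(\psi\in\cV_E).
\]
By Cauchy's formula, this and the other Taylor coefficients of $\delta\psi$ are holomorphic functions on the bundle.

Let $\theta(x)$ be a product of Weierstrass sigma functions whose divisor is the sum of the mirrors with their multiplicities. Then $\theta\psi$ is entire for $\psi\in\cV_E$. Every real linear form on $V$ is $\mathrm{Re}\,(k,\cdot)$ for a unique $k\in V$. Hence a Bloch function can be written uniquely as $e^{(k,x)}\varphi$, where the multipliers of $\varphi$ have absolute value $1$.

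\begin{prop} \label{prop:compact}
Let $\psi_\nu=e^{(k_\nu,x)}\varphi_\nu\in\cV_{E^\nu}$ be a sequence of Bloch functions written in this way. After rescaling them and passing to a subsequence, $\theta\varphi_\nu$ converges locally uniformly to $\theta\varphi$, where $\varphi$ is a Bloch function with multipliers of absolute value $1$. Along this subsequence,
\begin{equation}
E^\nu_j=p_j(k_\nu)+O\bigl((1+|k_\nu|)^{d_j-1}\bigr). \label{Ek}
\end{equation}
\end{prop}

\begin{proof}
Normalize the maximum of $|\theta\varphi_\nu|$ on a closed period cell to be $1$. The factors by which $|\theta\varphi_\nu|$ changes under $\Gamma$ do not depend on $\nu$. So the sequence is locally bounded, and a subsequence converges to a nonzero limit. We may assume that the multipliers converge too. To obtain (\ref{Ek}), evaluate $e^{-(k_\nu,x)}P_je^{(k_\nu,x)}\varphi_\nu=E_j^\nu\varphi_\nu$ at a point off the mirrors where $\varphi\neq0$.
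\end{proof}

\subsection{Non-vanishing at the origin} $ $

We call $E$ \emph{good} if $\ev(\psi)\neq0$ for every Bloch function $\psi\in\cV_E$. This is equivalent to the condition that the functionals $\ev\circ T_\gamma$ span $\cV_E^*$. Indeed, their common kernel is stable under $\Gamma$, so it contains a Bloch function if it is nonzero. In particular the set of good points is open.

\begin{prop} \label{prop:key}
Let the model be dominant and let $N\geq2$. Suppose that $y_\nu\in V$, $|y_\nu|\to\infty$, and that $y_\nu/|y_\nu|$ tends to a vector which lies on at most one root hyperplane. Then $E^\nu=(p_1(y_\nu),\dots,p_N(y_\nu))$ is good for all large $\nu$.
\end{prop}

\begin{proof}
Suppose not. Passing to a subsequence, we get Bloch functions $\psi_\nu\in\cV_{E^\nu}$ with $\ev(\psi_\nu)=0$, and we apply proposition \ref{prop:compact}. The map $p=(p_1,\dots,p_N)$ is proper, so $E^\nu\to\infty$. By (\ref{Ek}), $t_\nu=|k_\nu|\to\infty$. We may assume that $k_\nu/t_\nu\to k$. Then $p(y_\nu/t_\nu)\to p(k)$, so $k$ is $W$-conjugate to the limit of $y_\nu/|y_\nu|$. Hence $k$ lies on at most one root hyperplane. If there is one, we denote it by $\alpha^\perp$.

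We shall use the following remark twice. If $B_\nu\varphi_\nu=c_\nu\varphi_\nu$ with constants $c_\nu$, and the coefficients of the operators $B_\nu$ converge off the mirrors to those of $B$, then $c_\nu$ converges and $\varphi$ is an eigenfunction of $B$.

\smallskip
{\it Step 1. The function $\varphi$ is constant, or it has the form $f((\alpha,x))$.}

The function $\varphi_\nu$ is an eigenfunction of $t_\nu^{-1}(H-2\partial_{k_\nu})$. Hence $\varphi$ is an eigenfunction of $\partial_k$, and its poles lie only on mirrors parallel to $k$. If $k$ is on no root hyperplane, then $\varphi$ is entire and bounded, so it is constant. If $k\in\alpha^\perp$, consider a translate of $\alpha^\perp$ which is not a mirror. There $\varphi$ is holomorphic, and it is bounded because $\Gamma\cap\alpha^\perp$ is a full lattice in $\alpha^\perp$. Thus $\varphi=f((\alpha,x))$, where $f$ is a Bloch function for $\Lambda$.

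\smallskip
{\it Step 2. The order of vanishing $M'$ of $\delta\varphi$ at the origin is at most $M=\deg\delta$.}

This is clear if $\varphi$ is constant, so let $k\in\alpha^\perp$. Take $P\in\cA$ with the symbol
\[
q(\xi)=\prod_{\beta\in R_+}(\beta,\xi)^2=(\alpha,\xi)^2q_1(\xi).
\]
Let $n=\deg q$, and note that $q_1(k)\neq0$. Write $P=q(\partial)+s(x,\partial)+r(x,\partial)+\cdots$, where $s$ and $r$ have degrees $n-1$ and $n-2$ in $\partial$. Let $U$ be the potential of $H$. The terms of orders $n$ and $n-1$ in $[H,P]=0$ show first that $\partial_\xi s=0$, so that $s$ does not depend on $x$, and then that $2\partial_\xi r=-\partial_{q'(\xi)}U$. Here $q'$ is the gradient of $q$. By proposition \ref{prop:known} (ii) and periodicity,
\[
r(x,\xi)=r_0(\xi)-\frac12\sum_{\beta\in R_+}(\beta,\beta)\frac{(\beta,q'(\xi))}{(\beta,\xi)}\,u_{\bl(\beta)}((\beta,x)).
\]
The fractions are polynomials because $q$ is invariant. Since $q'(k)=0$, only $\beta=\alpha$ contributes at $\xi=k$. Thus
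\[
r(x,k)=r_0(k)-(\alpha,\alpha)^2q_1(k)\,u_{\bl(\alpha)}((\alpha,x)).
\]

Now expand $e^{-(k_\nu,x)}Pe^{(k_\nu,x)}$ in powers of $k_\nu$. Up to an additive constant it equals
\[
\partial_{q'(k_\nu)}+t_\nu^{n-2}\bigl(q_1(k)\partial_\alpha^2+\partial_{s'(k)}+r(x,k)+o(1)\bigr).
\]
Put $\kappa_\nu=(\alpha,k_\nu)$. Since $\kappa_\nu/t_\nu\to0$, we have $q'(k_\nu)=\kappa_\nu t_\nu^{n-2}(2q_1(k)\alpha+o(1))$. Divide the operator by $t_\nu^{n-2}(1+|\kappa_\nu|)$, and pass to a subsequence on which $(1,\kappa_\nu)/(1+|\kappa_\nu|)$ converges. In the limit we obtain
\[
a_0\bigl(f''-u_{\bl(\alpha)}f\bigr)+a_1f'+a_2f=0,\qquad(a_0,a_1)\neq(0,0).
\]
If $a_0=0$, then $f$ is an exponential. If $a_0\neq0$, then $e^{a_1z/2a_0}f(z)$ is a Bloch eigenfunction of $h_{\bl(\alpha)}$, and it has order $-m_\alpha$ at $0$ by proposition \ref{prop:one} (ii). In both cases $M'\leq M$.

\smallskip
{\it Step 3. The rational limit.}

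Let $F_{\nu,j}$ be the homogeneous component of degree $j$ of $F_\nu=\delta\varphi_\nu$, and let $\|\cdot\|$ be the maximum on the unit ball. Since $F_\nu\to\delta\varphi$ near the origin, $\|F_{\nu,j}\|\leq C^{j+1}$ for some $C$, and $\|F_{\nu,M'}\|$ is bounded away from zero for large $\nu$. Put
\[
\lambda_\nu=\max_{j\leq M'}t_\nu^{-j}\|F_{\nu,j}\| .
\]
Then $\lambda_\nu\geq c\,t_\nu^{-M'}$ with $c>0$. Hence a subsequence of $\lambda_\nu^{-1}F_\nu(x/t_\nu)$ converges locally uniformly to a polynomial $\Pi$, and
\[
\Pi\neq0,\qquad\deg\Pi\leq M,\qquad\Pi(0)=0 .
\]
The functions $\lambda_\nu^{-1}(\delta\psi_\nu)(x/t_\nu)$ converge to $\Psi=e^{(k,x)}\Pi$, which therefore lies in $\cQ$. By proposition \ref{prop:low}, the lowest component of $\widetilde P_j$ at the origin is the operator $L_{p_j}$ of the appendix. So $L_{p_j}\Psi=p_j(k)\Psi$ for all $j$.

The sum $\sum_{w\in W}\Psi(wx)$ is an invariant solution of the same equations which vanishes at the origin. It is zero by proposition \ref{prop:rat} (iv). Different exponentials are linearly independent over the polynomials, so $\sum_{w:\,wk=k}\Pi(wx)=0$. If $k$ is on no root hyperplane, its stabilizer is trivial, and we have a contradiction.

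If $k\in\alpha^\perp$, the stabilizer is $\{1,s_\alpha\}$, and we get $s_\alpha\Psi=-\Psi$. Since $\Psi\in\cQ$, the polynomial $\Pi$ is divisible by $(\alpha,x)^{2m_\alpha+1}$. The equation $L_{p_1}\Psi=(k,k)\Psi$ reads
\[
\Bigl(\Delta+2\partial_k-\sum_{\beta\in R_+}\frac{m_\beta(m_\beta+1)(\beta,\beta)}{(\beta,x)^2}\Bigr)\frac{\Pi}{\delta}=0 .
\]
If $\Pi_0$ is the component of highest degree of $\Pi$, this gives $\partial_k(\Pi_0/\delta)=0$. Hence $\Pi_0/\delta$ has no pole on $\beta^\perp$ for $\beta\in R_+\setminus\{\alpha\}$. So $\Pi_0$ is divisible by $(\alpha,x)^{m_\alpha+1}\delta$. This contradicts $\deg\Pi\leq M$.
\end{proof}

\begin{prop} \label{prop:good}
If the model is dominant, then every irreducible hypersurface in $\Cplx^N$ contains a good point.
\end{prop}

\begin{proof}
For $N=1$ every point is good, by proposition \ref{prop:one} (ii). Let $N\geq2$, and let $\pi(E)=0$ be the hypersurface. The highest homogeneous component of $\pi(p(y))$ vanishes on a cone of dimension $N-1$. The vectors which lie on two root hyperplanes form a set of dimension $N-2$. So the cone contains a vector $k_0\neq0$ which lies on at most one. The corresponding point at infinity is in the projective closure of $\{\pi(p(y))=0\}$. Hence this set contains a sequence to which proposition \ref{prop:key} applies.
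\end{proof}

\section{Construction of commuting operators} \label{sec:constr}

We now prove the inclusion $Q_g\subset\gr\cZ$ in three stages. The first two use the following criterion for divisibility.

\begin{prop} \label{prop:div}
Let the model be integral, $D\in\cZ$ and $0\neq a\in\cA$. Suppose that every irreducible hypersurface of $\Cplx^N$ contains a point near which $D|_{\cV_E}=a(E)T(E)$, for a continuous family of endomorphisms $T(E)$ of $\cV_E$. Then $D\in\cZ a$.
\end{prop}

\begin{proof}
Let $\pi$ be an irreducible factor of $a$. Then $D_E=0$ on a nonempty open part of the hypersurface $\pi=0$, and hence on all of it. By (\ref{normal}), $D=D_1\pi$ with $D_1\in\cD$. We have $D_1\in\cZ$ because $\cD$ has no zero divisors. By continuity, $D_1$ and $a/\pi$ again satisfy the hypothesis. We conclude by induction on the degree of $a$.
\end{proof}

\subsection{Dominant models} $ $

Let $\cF$ be the space of linear functionals on $\cQ$ which depend on finitely many Taylor coefficients. It is filtered by the highest degree of the coefficients involved. It is a $\cZ$-module, on which $D$ acts by $\phi\mapsto\phi\circ\widetilde D$. For $\psi\in\cV_E$ we write $\phi(\psi)$ for $\phi(\delta\psi)$, so that $\ev\in\cF$.

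\begin{thm} \label{thm:dual}
If the model is dominant, then the map
\[
\cZ\to\cF,\qquad D\mapsto\ev\circ\widetilde D
\]
is bijective, and $\gr\cZ=Q_g$.
\end{thm}

\begin{proof}
We have $g_\alpha=m_\alpha$ by proposition \ref{prop:chain} (i). By propositions \ref{prop:upper} and \ref{prop:low}, the lowest component of $\widetilde D$ at the origin is $L_{\sigma(D)}$. The homogeneous components of elements of $\cQ$ lie in $Q_m$, so $\gr\cF$ is the graded dual of $Q_m$. Identify it with $Q_m$ by the form of proposition \ref{prop:rat} (iii). This identification is linear over $\Cplx[V]^W$, so $\cF$ is a free $\cA$-module of rank $|W|$. Our map respects the filtrations, and it induces the inclusion $\gr\cZ\subset Q_m$. In particular it is injective, and it preserves the exact degree. Thus it is enough to prove that it is surjective.

We first show that $\cZ$ has rank $|W|$ over $\cA$. Let $E$ be good. Then the $T_\gamma$ span a space of endomorphisms of $\cV_E$ of dimension at least $|W|$. Take $T$ in this space. The linear equations
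\[
\sum_ic_i(x)\,\eta_i(\partial)\psi=T\psi\qquad(\psi\in\cV_E)
\]
have a unique solution $(c_i)$, which is meromorphic on $V$ and holomorphic off the mirrors. It is periodic because $T$ commutes with $\Gamma$. The operator $D_T=\sum_i c_i\eta_i(\partial)$ preserves $\cV_E$, so $[H,D_T]_E=0$.

Let $\cO_K\subset\cO$ be the finite-dimensional space of functions with poles of order at most $K$. The map $D\mapsto[H,D]$ is right $\cA$-linear. By (\ref{normal}), its restriction to $\bigoplus_i\cO_K\,\eta_i(\partial)\,\cA$ is given by a finite matrix with entries polynomial in $E$. Let $X_K$ be the Zariski closed set where the kernel of this matrix has dimension at least $|W|$. We have shown that $\bigcup_KX_K$ contains the set of good points, which is open and nonempty. By Baire's theorem, $X_K=\Cplx^N$ for some $K$. Hence $\cZ$ has rank at least $|W|$, and the cokernel of $\cZ\to\cF$ is a torsion module.

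Now let $\phi\in\cF$. There are $0\neq a\in\cA$ and $D\in\cZ$ with $\ev\circ\widetilde D=\phi\circ\widetilde a$. Near a good point, some $|W|$ of the functionals $\ev\circ T_\gamma$ form a basis of $\cV_E^*$. So there is a finite sum
\begin{equation}
T(E)=\sum_\gamma c_\gamma(E)T_\gamma \label{TE}
\end{equation}
with holomorphic coefficients such that $\phi=\ev\circ T(E)$ on $\cV_E$. The endomorphism $D-a(E)T(E)$ of $\cV_E$ commutes with $\Gamma$, and $\ev$ vanishes on its image. Hence all $\ev\circ T_\gamma$ vanish on its image, and the endomorphism is zero. By propositions \ref{prop:good} and \ref{prop:div}, $D=D_1a$ with $D_1\in\cZ$. Since $\cF$ is torsion free, $\phi=\ev\circ\widetilde D_1$.
\end{proof}

Taking $\phi=\ev\circ\widetilde D$ and $a=1$ in the last paragraph, we see that near a good point every $D\in\cZ$ acts on $\cV_E$ in the form (\ref{TE}).

\subsection{Integral models} $ $

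It remains here to treat case (I). Let $H'$ and $S$ be as in proposition \ref{prop:chain} (ii). Objects attached to the dominant Hamiltonian $H'$ are marked with a prime.

\begin{thm} \label{thm:transfer}
For every $D'\in\cZ'$ there is a unique $D\in\cZ$ with $D'S=SD$. The map $D'\mapsto D$ is a ring isomorphism $\cZ'\to\cZ$ which preserves symbols. In particular $\gr\cZ=Q_g$.
\end{thm}

\begin{proof}
Let $S^t$ be the formal transpose of $S$. Then $HS^t=S^tH'$. Hence $S^tD'S\in\cZ$ for $D'\in\cZ'$, and $SS^t\in\cZ'$. Since $\cZ'$ is commutative,
\begin{equation}
S\,(S^tD'S)=D'S\,a_0,\qquad\mbox{where }a_0=S^tS. \label{SS}
\end{equation}
The operators $a_0$ and $a_j=S^tP_j'S$ are $W$-invariant, so they lie in $\cA$. If $a_0(E)\neq0$, then $S$ is injective on $\cV_E$. By (\ref{SS}) it maps $\cV_E$ into $\cV'_{E'}$, where $E'_j=a_j(E)/a_0(E)$.

We claim that the rational functions $a_j/a_0$ are polynomials. Let $E^\nu$ be a convergent sequence with $a_0(E^\nu)\neq0$, and choose Bloch functions $\psi_\nu\in\cV_{E^\nu}$. Their multipliers are eigenvalues of the $T_\gamma$, which are invertible and depend continuously on $E$. So the corresponding vectors $k_\nu$ are bounded. The Bloch functions $S\psi_\nu$ have the same multipliers. By (\ref{Ek}) for $H'$, the values $a_j(E^\nu)/a_0(E^\nu)$ are bounded along a subsequence. Thus $a_j/a_0$ is locally bounded, which proves the claim.

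The element $a_j/a_0\in\cA$ has the symbol $p_j$, and $a_1/a_0=-H$. So we may take these elements as the generators $P_j$. Then (\ref{SS}) gives $P_j'S=SP_j$, and by transposition $S^tP_j'=P_jS^t$. For the latter we use that each element of $\cA$ or $\cA'$ is its own transpose: the difference is invariant, and a nonzero element of $\cA$ or $\cA'$ which changes sign under transposition would have odd order, whereas all invariants of $B_N$ have even degree. Thus $S$ maps $\cV_E$ to $\cV'_E$ and $S^t$ maps $\cV_E'$ to $\cV_E$, for every $E$.

Let $D'\in\cZ'$. Near a point which is good for $H'$, the operator $D'$ acts on $\cV'_E$ as a sum $T(E)$ of the form (\ref{TE}). Since $S$ and $S^t$ commute with $\Gamma$, the operator $S^tD'S$ acts on $\cV_E$ as $a_0(E)T(E)$. By propositions \ref{prop:good} and \ref{prop:div}, $S^tD'S=Da_0$ with $D\in\cZ$. Then $D'S=SD$ by (\ref{SS}).

This relation determines $D$. It shows that $D'\mapsto D$ is a homomorphism and that $\sigma(D)=\sigma(D')$. Hence $\gr\cZ\supset\gr\cZ'=Q_g$. By proposition \ref{prop:upper} equality holds, and the homomorphism is bijective.
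\end{proof}

\subsection{Arbitrary coupling constants} $ $

\begin{proof}[Proof of theorem \ref{thm:main}]
In view of propositions \ref{prop:comm} and \ref{prop:upper}, it is enough to show for each $n$ that
\begin{equation}
\dim\{D\in\cZ\mid\ord D\leq n\}\geq\dim\{q\in Q_g\mid\deg q\leq n\}. \label{count}
\end{equation}
Let $W_\infty$ be the group generated by the $s_\alpha$ with $g_\alpha=\infty$. Keep the coupling constants of the other roots fixed, and regard those of the roots with $g_\alpha=\infty$ as variables $c\in\Cplx^r$.

Let $\cD_n$ be the finite-dimensional space of $W_\infty$-invariant operators of order at most $n$ with coefficients in $\cO_n$. By proposition \ref{prop:low}, it contains every $W_\infty$-invariant operator of order at most $n$ which commutes with $H=H(c)$, whatever the value of $c$.

For $c\in\Zint_{\geq0}^r$ the model is integral, and theorems \ref{thm:dual} and \ref{thm:transfer} apply. A $W_\infty$-invariant polynomial satisfies the conditions for the roots with $g_\alpha=\infty$ with any multiplicity. Hence the $W_\infty$-invariant part of $\gr\cZ$ at such $c$ is exactly our ring $Q_g$. So the kernel of $[H(c),\cdot\,]$ on $\cD_n$ has the dimension on the right-hand side of (\ref{count}).

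The map $[H(c),\cdot\,]$ depends polynomially on $c$. The set where its kernel has at least this dimension is Zariski closed and contains $\Zint_{\geq0}^r$. It is therefore all of $\Cplx^r$, and (\ref{count}) follows.
\end{proof}

\section{The spectral variety} \label{sec:spec}

Let the model be integral, and put $\Sigma=\Spec\cZ$. The inclusion $\cA\subset\cZ$ gives a map $\Sigma\to\Sigma/W=\Cplx^N$.

For a $W$-orbit $C\subset R$, put $\delta_C=\prod_{\alpha\in C\cap R_+}(\alpha,\xi)$, and let $g_C$ be the value of $g_\alpha$ on $C$. The elements of $Q_g$ which transform under $W$ like $\delta_C$ form the module $\delta_C^{2g_C+1}\Cplx[V]^W$. By theorem \ref{thm:main}, there is a unique $Y_C\in\cZ$ which transforms like $\delta_C$ and has the symbol $\delta_C^{2g_C+1}$. Its square is invariant, so
\[
Y_C^2=G_C(P_1,\dots,P_N)
\]
for a polynomial $G_C$. For the short roots in case (I), $Y_C$ is the operator $Y$ of proposition \ref{prop:chain} (iii). For the one-particle operator $h_{\bl(\alpha)}$ we have in the same way an odd operator $Y_\alpha$ of order $2g_\alpha+1$, and the usual spectral polynomial $G_\alpha$ defined by $Y_\alpha^2=G_\alpha(h_{\bl(\alpha)})$.

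\begin{thm} \label{thm:spec}
(i) The ring $\cZ$ is a free $\cA$-module of rank $|W|$. It has a basis whose symbols are any given homogeneous basis of $Q_g$ over $\Cplx[V]^W$. Moreover $\Hom_{\cA}(\cZ,\cA)\cong\cZ$, so $\Sigma$ is Gorenstein with trivial canonical sheaf.\\
(ii) Suppose that the polynomials $G_\alpha$ have no multiple roots. Then $\Sigma$ is normal, the polynomials $G_C$ are square-free, and the branch locus of $\Sigma\to\Cplx^N$ is the hypersurface $\prod_CG_C=0$.\\
(iii) Suppose that the model is dominant. For every point $\chi:\cZ\to\Cplx$ of $\Sigma$, the solutions of $D\psi=\chi(D)\psi$ $(D\in\cZ)$ form a one-dimensional space. It is spanned by a Bloch function $\psi_\chi$ with $\ev(\psi_\chi)=1$. The Taylor coefficients of $\delta\psi_\chi$ at the origin are regular functions of $\chi$, and they span $\cZ$.
\end{thm}

\begin{proof}
(i) Lift a homogeneous basis $q_i$ of $Q_g$ to elements $D_i\in\cZ$. They form a basis by induction on the order. Put $d=\sum_{\alpha\in R_+}(2g_\alpha+1)$. By proposition \ref{prop:rat} (i), exactly one $q_i$ has degree $d$. Let $\lambda:\cZ\to\cA$ be the coefficient of the corresponding $D_i$.

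The element $\lambda(D_iD_j)$ has order at most $\deg q_i+\deg q_j-d$. Since $\sum_i\deg q_i=|W|d/2$, the determinant of the matrix $(\lambda(D_iD_j))$ is a constant. This constant is the determinant of the pairing in proposition \ref{prop:rat} (i), so it is not zero. Hence $\lambda$ freely generates the $\cZ$-module $\Hom_{\cA}(\cZ,\cA)$.

(ii) The case $N=1$ is clear, so let $N\geq2$. Take $\alpha\in C\cap R_+$, and choose $k$ as in proposition \ref{prop:lead}. The operator $\lead(Y_C)$ is odd in $z$ and has order at most $2g_\alpha+1$. By proposition \ref{prop:one} (i), it is a nonzero multiple of $Y_\alpha$. So $\lead(G_C)$ is a nonzero multiple of $G_\alpha(h_{\bl(\alpha)})$, and for $G_C$ the inequality of proposition \ref{prop:lead} is an equality. Both sides of that inequality are additive on products. Hence it is an equality for every factor of $G_C$ in $\cA$.

Suppose that $G_C=G_1^2G_2$ with $G_1$ not constant. The symbol of $G_1$ is invariant and divides a power of $\delta_C$, so it vanishes at $k$. Therefore $\lead(G_1)$ has positive order. The operators $\lead(G_1)$ and $\lead(G_2)$ are even in $z$, so they are polynomials in $h_{\bl(\alpha)}$ and the derivatives in $y$. Thus $G_\alpha$ has a square factor, a contradiction. So each $G_C$ is square-free. Different $G_C$ are coprime, because their symbols are.

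The field of fractions $K$ of $\cZ$ is a Galois extension of that of $\cA$, with group $W$. The discriminant $\det(w(D_i))^2\in\cA$ of $\cZ$ is nonzero, and its order is at most
\[
2\sum_i\deg q_i=|W|d=\frac{|W|}{2}\sum_C\ord G_C .
\]
Let $\overline{\cZ}$ be the integral closure of $\cA$ in $K$, and let $\pi$ be a prime factor of $G_C$. Since $G_C$ is a square in $K$, the prime $\pi$ has ramification index $e\geq2$. So the discriminant of $\overline{\cZ}$ at $\pi$ has valuation $|W|(1-1/e)\geq|W|/2$.

At every prime of height one, the valuation of the discriminant of $\cZ$ is at least that of $\overline{\cZ}$, with equality only if the two localizations coincide. Comparing orders, we find that the discriminant of $\cZ$ is a constant multiple of $\prod_CG_C^{|W|/2}$, and that all these localizations coincide. A free $\cA$-module is the intersection of its localizations at the primes of height one. Hence $\cZ=\overline{\cZ}$.

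(iii) Let $E_j=\chi(P_j)$, and let $\mathfrak m\subset\cA$ be the maximal ideal of $E$. The map $\cV_E\to(\cF/\mathfrak m\cF)^*$ is injective, and both spaces have dimension $|W|$. By theorem \ref{thm:dual}, the map $\psi\mapsto(D\mapsto\ev(D\psi))$ is therefore an isomorphism of $\cZ$-modules $\cV_E\to(\cZ/\mathfrak m\cZ)^*$. On the right, the eigenvectors for $\chi$ are the multiples of $\chi$ itself. This gives the one-dimensional space and the normalization. The space is stable under $\Gamma$, so $\psi_\chi$ is a Bloch function. Finally, if $\phi=\ev\circ\widetilde D$, then $\phi(\psi_\chi)=\chi(D)$, and $D$ runs over $\cZ$ as $\phi$ runs over $\cF$.
\end{proof}

\begin{rmk}
The degrees of a basis of $Q_g$ were computed by Felder and Veselov \cite{FeV}. Hence the orders of a basis of $\cZ$ are known explicitly. For the $BC_2$ model, with $g=g(\bl)$, they are
\[
0,\quad4l+2,\quad4g+2,\quad4l+4g+4,
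\]
together with $2l+2g+1$ and $2l+2g+3$, each taken twice.

The hypothesis of (ii) holds in case (II) for all purely imaginary $\tau$, by the classical theory of the Lam\'e equation \cite[Chapter XXIII]{WW}. For the roots of the one-particle polynomials in case (I) at generic $\tau$, see \cite{Tak5}. By theorem \ref{thm:transfer}, every integral Inozemtsev model has the same spectral variety as a dominant one.
\end{rmk}

\section{Concluding remarks}

We have found the symbols of all conserved quantities of the Inozemtsev model. They depend on the external field only through the dimension $2g+1$ of the one-particle spaces of quasi-exact solvability. The same spaces give the Darboux transformations for any number of particles.

Some questions are not settled here. Apart from the operator $Y$, our construction gives no closed formula for the additional operators. Each of them is characterized by a finite system of linear equations. We have proved that all joint eigenspaces of $\cZ$ are one-dimensional only for dominant models. The dimensions of the $N$-particle invariant spaces of \cite{Tak} do not enter our results, and their meaning for $\Sigma$ remains to be found.

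\appendix
\section{} \label{sect:append}

Here we collect the results on quasi-invariants which were used above. Let $m_\alpha$ be a $W$-invariant function on $R$ with values in $\Zint_{\geq0}$, and define $Q_m$ and $\delta$ as in the text. Put
\[
L_{p_1}=\Delta-\sum_{\alpha\in R_+}\frac{2m_\alpha}{(\alpha,x)}\partial_\alpha
=\delta\circ\Bigl(\Delta-\sum_{\alpha\in R_+}\frac{m_\alpha(m_\alpha+1)(\alpha,\alpha)}{(\alpha,x)^2}\Bigr)\circ\delta^{-1}.
\]

\begin{prop} \label{prop:rat}
(i) $($\cite[Theorems 1.1, 1.2]{EG}$)$ The ring $Q_m$ is a free $\Cplx[V]^W$-module of rank $|W|$. Put $d=\sum_{\alpha\in R_+}(2m_\alpha+1)$. The quotient of $Q_m$ by the ideal $(p_1,\dots,p_N)$ is one-dimensional in degree $d$, and multiplication pairs its components of degrees $j$ and $d-j$ perfectly. In particular, the degrees of a homogeneous basis add up to $|W|d/2$.\\
(ii) $($\cite{CV,VSC}, see \cite[\S 2, \S 3]{EG}$)$ There is a $W$-equivariant ring homomorphism $q\mapsto L_q$ from $Q_m$ to the differential operators with rational coefficients, which sends $p_1$ to $L_{p_1}$. For homogeneous $q$, the operator $L_q$ has the symbol $q$ and is homogeneous of degree $-\deg q$. These operators preserve $Q_m$.\\
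(iii) $($\cite[\S 3]{EG}$)$ The bilinear form $\langle q,f\rangle=(L_qf)(0)$ on $Q_m$ is symmetric, $W$-invariant and non-degenerate. Components of different degrees are orthogonal.\\
(iv) Let $f$ be a $W$-invariant holomorphic germ at the origin with $L_{p_j}f=E_jf$ for all $j$. If $f(0)=0$, then $f=0$.
\end{prop}

Part (iv) is a consequence of (iii). For a homogeneous invariant $p$ we have $(L_pf)(0)=0$. So each homogeneous component of $f$ is orthogonal to all invariants. Being invariant itself, it is orthogonal to all of $Q_m$, and hence it is zero.

\end{document}
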